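# A short proof of complete ionization for a periodically driven delta well

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costin, Costin, Lebowitz and Rokhlenko proved that a one-dimensional delta well ionizes completely when its strength is modulated by a generic bounded periodic function. We prove this theorem, for all $L^2$ initial states, using one compactness argument in $\ell^2$ and Plancherel's identity. The same estimate shows that every solution is asymptotically free. We also give a short proof, without numerical computation, of their theorem that ionization can fail for a non-generic modulation.

## 1. Introduction

Let $\omega>0$ and $T=2\pi/\omega$. Let $\eta$ be a real, bounded, measurable, $T$-periodic function with Fourier series $\sum_n C_ne^{in\omega t}$. Consider

$$
i\partial_t\psi=-\partial_x^2\psi-2\bigl(1+\eta(t)\bigr)\delta(x)\psi,\qquad \psi(0)=\psi_0\in L^2(\mathbb R). \tag{1}
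$$

For $\eta=0$ there is one bound state, $u_b(x)=e^{-|x|}$. Its survival probability is $|\langle u_b,\psi(t)\rangle|^2$. The genericity condition of [1] is:

> **(g)** The vector $e_1=(1,0,0,\dots)$ lies in the closed linear span, in $\ell^2(\mathbb N)$, of the vectors $(C_{l+1},C_{l+2},\dots)$, $l\ge0$.

Every nonconstant trigonometric polynomial satisfies (g).

**Theorem 1.** *Assume* (g). *Then for every $\psi_0\in L^2(\mathbb R)$, $\psi(t)\to0$ weakly as $t\to\infty$. In particular, $|\langle u_b,\psi(t)\rangle|^2\to0$.*

This contains the main theorem of Costin, Costin, Lebowitz and Rokhlenko [1, Theorem 1]. Amplitude and frequency are unrestricted, and their assumption $C_0=0$ is not needed.

Their second theorem says that ionization fails for some member of the family

$$
\eta(t)=2r\lambda\,\frac{\lambda-\cos\omega t}{1+\lambda^2-2\lambda\cos\omega t},\qquad 0<\lambda<1, \tag{2}
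$$

for which $C_0=0$ and $C_n=-r\lambda^{|n|}$ for $n\ne0$. We prove it in the following form.

**Theorem 2.** *Take $\lambda=\frac13$, $r=-\frac12$ and $\psi_0=u_b$. There is an $\omega\in[\frac12,2]$ for which $\langle u_b,\psi(t)\rangle\not\to0$.*

### Previous proofs

The proof in [1] determines the analytic structure of a Laplace transform up to the boundary of its half-plane of convergence. It involves:

- the analytic Fredholm theorem;
- an auxiliary infinite system and a nonvanishing lemma, to remove poles in the coefficients;
- a doubled system at the square-root branch points;
- a separate treatment of the resonant case $1/\omega\in\mathbb N$;
- a Tauberian argument.

It is written for $\psi_0=u_b$, with the extension to general data indicated briefly. The counterexample in [1] uses continued fractions and a numerical evaluation.

Harmonic forcing and trigonometric polynomials were treated earlier in [2]. For $\eta=\alpha\sin\omega t$, Costin, Costin and Lebowitz [3] later simplified the removal of the poles and obtained a complete expansion of the solution. Correggi, Dell'Antonio, Figari and Mantile [4] proved a three-dimensional analogue for summable Fourier coefficients, again treating poles, branch points and resonance separately. The general method is reviewed in [5]. I know of no earlier proof of the full theorem that is simpler than the one in [1].

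### What is new

The proof below needs none of the five items above. It shows only that $t\mapsto\psi(x=0,t)$ is square integrable for a dense set of initial states. This requires no regularity of the Laplace transform on the boundary. It requires only a uniform lower bound for one matrix, whose entries are continuous in the spectral parameter. The matrix has no poles, and the branch points and resonant frequencies need no separate attention.

The whole argument is Section 3. The appendix proves the existence and norm conservation of the dynamics, so no result of [1] is assumed. Section 4 strengthens the conclusion to norm convergence to a free solution. Section 5 proves Theorem 2 by a positivity argument. The method does not give the pointwise decay rates obtained for special data in [1, 3], which are not part of either theorem.

Three ingredients are borrowed. The Volterra equation for the value at the interaction point is standard; see [4, 6, 7]. The use of (g) to exclude a null vector, at the end of Step 1, is the idea of [1]. Passing from uniform resolvent bounds to square integrability in time goes back to Kato [8]. Goldberg [9] used this for time-periodic potentials in dimension at least three, assuming the absence of resonances.

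## 2. The equation

Inner products are linear in the second argument, $\hat\varphi(k)=\int e^{-ikx}\varphi(x)\,dx$, and $a=1+\eta$. Let $S(t)=e^{it\partial_x^2}$ be the free evolution, with Fourier multiplier $e^{-ik^2t}$. Define

$$
(\Gamma\varphi)(t)=(S(t)\varphi)(0),\qquad
\widehat{B_tf}(k)=\int_0^te^{ik^2s}f(s)\,ds,\qquad
(Kf)(t)=\frac{e^{i\pi/4}}{\sqrt\pi}\int_0^t\frac{f(s)}{\sqrt{t-s}}\,ds .
$$

As usual, (1) is understood through Duhamel's formula. With $q(t)=\psi(x=0,t)$, this reads

$$
\psi(t)=S(t)\bigl(\psi_0+2iB_t(aq)\bigr),\qquad q=\Gamma\psi_0+K(aq). \tag{3}
$$

The second equation is the first evaluated at $x=0$. Writing it as $(I-K)q=\Gamma\psi_0+K(\eta q)$ and inverting $I-K$ gives the equation used in [1] for $Y=e^{it}\eta q$.

We use the following basic facts. They do not involve (g) and are proved in the appendix.

**Well-posedness.** *For each $\psi_0\in L^2$, (3) has a unique solution with $q\in L^2_{\rm loc}[0,\infty)$. The maps $U(t):\psi_0\mapsto\psi(t)$ are linear isometries, $U(t+T)=U(t)U(T)$, and*

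$$
\sup_{m\ge0}\|q\|_{L^2(mT,(m+1)T)}<\infty. \tag{4}
$$

## 3. Proof of Theorem 1

On the closed lower half-plane, let $\sqrt z$ be the continuous branch that is nonnegative on $[0,\infty)$. Then $\operatorname{Im}\sqrt z<0$ for $z\notin[0,\infty)$. For $w\in\ell^2(\mathbb Z)$ put

$$
(D_zw)_n=\sqrt{z+n\omega}\;w_n,\qquad (Aw)_n=w_n+\sum_mC_{n-m}w_m .
$$

The operator $A$ is multiplication by the real bounded function $a$, written in Fourier coefficients. It is therefore bounded and self-adjoint. Let $R$ be the rectangle $0\le\operatorname{Re}z\le\omega$, $-1\le\operatorname{Im}z\le0$.

### Step 1. A uniform lower bound

*There is a $c>0$ such that*

$$
\|(D_z-A)w\|\ge c\|w\|\qquad\text{whenever } z\in R \text{ and } w,\,D_zw\in\ell^2. \tag{5}
$$

Suppose not. Then there are $z_j\in R$ and unit vectors $w^j$ with $(D_{z_j}-A)w^j\to0$. The sums

$$
\sum_n|z_j+n\omega|\,|w^j_n|^2=\|D_{z_j}w^j\|^2
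$$

are bounded, so the $w^j$ have uniformly small tails. Along a subsequence, $z_j\to z\in R$ and $w^j\to w$ in $\ell^2$, with $\|w\|=1$. Taking limits in each coordinate gives $D_zw=Aw$.

Since $A$ is self-adjoint,

$$
0=\operatorname{Im}\langle w,Aw\rangle=\sum_n\operatorname{Im}\sqrt{z+n\omega}\;|w_n|^2 .
$$

All the coefficients on the right are nonpositive, and those with $n\le-2$ are negative. Hence $w_n=0$ for $n\le-2$, and there is a least index $N$ with $w_N\ne0$. For $l\ge0$, row $N-1-l$ of $D_zw=Aw$ now reads

$$
0=\sum_{j\ge1}\overline{C_{l+j}}\;w_{N-1+j}.
$$

So $(w_N,w_{N+1},\dots)$ is orthogonal to every vector $(C_{l+1},C_{l+2},\dots)$. By (g) it is orthogonal to $e_1$. Thus $w_N=0$, a contradiction.

### Step 2. Square integrability

*If $q_0:=\Gamma\psi_0$ belongs to $L^2(0,\infty)$, then so does $q$.*

Let $z=s-i\varepsilon$ with $0\le s\le\omega$ and $0<\varepsilon\le1$. For a function $h$ obeying the bound (4), put

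$$
\tilde h(z)=\int_0^\infty e^{-izt}h(t)\,dt,\qquad [h]_z=\bigl(\tilde h(z+n\omega)\bigr)_{n\in\mathbb Z}.
$$

Up to a factor $T$, $[h]_z$ is the sequence of Fourier coefficients of

$$
\sum_{m\ge0}e^{-iz(t+mT)}h(t+mT)\in L^2(0,T).
$$

Hence $[h]_z\in\ell^2$ and, because $a$ is periodic, $[ah]_z=A[h]_z$. Plancherel's identity gives

$$
\int_0^\omega\bigl\|[h]_{s-i\varepsilon}\bigr\|^2\,ds=2\pi\int_0^\infty e^{-2\varepsilon t}|h(t)|^2\,dt. \tag{6}
$$

The function $v=q-q_0$ obeys the bound (4) and satisfies $v=K(av+aq_0)$. The convolution kernel of $K$ has transform $1/\sqrt z$. Therefore

$$
(D_z-A)[v]_z=[aq_0]_z .
$$

By (5) and (6), $c\,\|e^{-\varepsilon t}v\|_2\le\|e^{-\varepsilon t}aq_0\|_2$. Letting $\varepsilon\downarrow0$, we obtain

$$
\|q-q_0\|_{L^2(0,\infty)}\le c^{-1}\|a\|_\infty\|q_0\|_{L^2(0,\infty)} .
$$

### Step 3. Conclusion

Let $\mathcal D$ be the set of $\varphi$ with $\hat\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$. It is dense in $L^2$. Take $\varphi,\psi_0\in\mathcal D$. The substitution $E=k^2$ shows that $\Gamma\varphi$, $\Gamma\psi_0$ and $\langle\varphi,S(t)\psi_0\rangle$ are Schwartz functions of $t$. By Step 2, $f=aq\in L^2(0,\infty)$. By (3),

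$$
\langle\varphi,\psi(t)\rangle=\langle\varphi,S(t)\psi_0\rangle+2i\int_0^t\overline{(\Gamma\varphi)(s-t)}\,f(s)\,ds .
$$

The first term tends to zero. Splitting the integral at $t/2$ bounds its modulus by

$$
\|\Gamma\varphi\|_{L^2(-\infty,-t/2)}\|f\|_2+\|\Gamma\varphi\|_2\|f\|_{L^2(t/2,\infty)},
$$

which also tends to zero. Thus $\langle\varphi,U(t)\psi_0\rangle\to0$ for $\varphi,\psi_0\in\mathcal D$. Since $\|U(t)\|=1$, the same holds for all $\varphi,\psi_0\in L^2$. ∎

## 4. Every solution is asymptotically free

**Corollary.** *Assume* (g). *For every $\psi_0\in L^2$ there is a $\psi_+\in L^2$ such that $\|\psi(t)-S(t)\psi_+\|\to0$. In particular, $\int_I|\psi(x,t)|^2dx\to0$ for every bounded interval $I$.*

The last assertion is stated without proof in [1, Remark 1].

*Proof.* By density and isometry we may take $\psi_0\in\mathcal D$. Then $f=aq$ and $v=Kf$ belong to $L^2(0,\infty)$. By (3), it suffices to show that $B_tf$ converges in $L^2$.

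Let $\tilde f$ and $\tilde v$ also denote the $L^2$ Fourier transforms on the real axis. Letting $\varepsilon\downarrow0$ in $\sqrt z\,\tilde v(z)=\tilde f(z)$ gives $\tilde v(E)=\tilde f(E)/\sqrt E$ almost everywhere, where $\sqrt E=-i|E|^{1/2}$ for $E<0$.

Put $F(k)=\tilde f(-k^2)$. By Plancherel's identity, $\widehat{B_tf}\to F$ in $L^2(|k|>\delta)$ for every $\delta>0$. By (A2) in the appendix,

$$
\|B_tf\|^2=\operatorname{Im}\int_0^t\bar f\,v\,ds\;\longrightarrow\;\frac1{2\pi}\int_{-\infty}^0\frac{|\tilde f(E)|^2}{|E|^{1/2}}\,dE=\frac1{2\pi}\|F\|^2 .
$$

So $F\in L^2$, and $\widehat{B_tf}$ converges weakly to $F$ with convergence of norms. Hence it converges in norm.

The last assertion holds for free waves, by the bound $\|S(t)\varphi\|_\infty\le(4\pi t)^{-1/2}\|\varphi\|_1$ and density. It therefore holds for $\psi$. ∎

## 5. Proof of Theorem 2

Here $A=\frac12(I+P)$, where $P_{nm}=3^{-|n-m|}$. For $n\ge0$ put

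$$
\kappa_n=\sqrt{\tfrac14+n\omega},\qquad d_n=2\kappa_n-1 .
$$

Thus $d_0=0$ and $0<d_1<d_2<\cdots\to\infty$.

**Choice of frequency.** On $\ell^2(\{1,2,\dots\})$ define

$$
Q_{nm}=3^{-|n-m|}-3^{-n-m},\qquad (M_\omega)_{nm}=d_n^{-1/2}\,Q_{nm}\,d_m^{-1/2}.
$$

The matrix $Q$ is symmetric, with positive entries and row sums at most $2$. Hence $\|Q\|\le2$. The numbers $d_n^{-1/2}$ are continuous in $\omega\in[\frac12,2]$ and tend to zero uniformly. So $M_\omega$ is compact, self-adjoint and norm-continuous in $\omega$, and

$$
\frac8{9d_1}=(M_\omega)_{11}\le\|M_\omega\|\le\frac2{d_1}.
$$

At $\omega=\frac12$ we have $d_1=\sqrt3-1<\frac89$, and at $\omega=2$ we have $d_1=2$. We can therefore fix $\omega\in[\frac12,2]$ with $\|M_\omega\|=1$.

Take a unit vector $y$ with $|\langle y,M_\omega y\rangle|=1$. Since $M_\omega$ has positive entries, we may replace each $y_n$ by $|y_n|$. Then $y\ge0$ and $\langle y,M_\omega y\rangle=1$, so $M_\omega y=y$.

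**A null vector.** Set

$$
w_n=d_n^{-1/2}y_n\quad(n\ge1),\qquad w_0=-\sum_{m\ge1}3^{-m}w_m,\qquad w_n=0\quad(n<0).
$$

Then $w\in\ell^2$. For $n\le0$ we have $(Pw)_n=0$. For $n\ge1$ we have $(Pw)_n=\sum_{m\ge1}Q_{nm}w_m=d_nw_n$. Consequently,

$$
(Aw)_n=\kappa_nw_n\quad(n\ge0),\qquad (Aw)_n=0\quad(n<0). \tag{7}
$$

In particular, $(\kappa_nw_n)_{n\ge0}\in\ell^2$.

**A Floquet bound state.** Let $u_\kappa=e^{-\kappa|x|}$, so that $\|u_\kappa\|=\kappa^{-1/2}$. For constant strength $a=\kappa>0$, (3) has the stationary solution $\psi=e^{i\kappa^2t}u_\kappa$, $q=e^{i\kappa^2t}$. This follows directly from $\hat u_\kappa=2\kappa/(k^2+\kappa^2)$.

Multiply these instances of (3), for $\kappa=\kappa_n$, by $w_n$ and sum over $n\ge0$. The series $\phi=\sum w_nu_{\kappa_n}$ converges absolutely in $L^2$, by Cauchy–Schwarz and $\sum\kappa_n^{-3}<\infty$. The series

$$
q=\sum w_ne^{i\kappa_n^2t}\qquad\text{and}\qquad\sum\kappa_nw_ne^{i\kappa_n^2t}
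$$

converge in $L^2_{\rm loc}$, and by (7) the second equals $aq$. The operators in (3) are bounded on finite time intervals, so the sum solves (3) with strength $a(t)$. Thus

$$
U(t)\phi=\sum_{n\ge0} w_ne^{i\kappa_n^2t}u_{\kappa_n},\qquad U(T)\phi=e^{iT/4}\phi .
$$

**Overlap with $u_b$.** Since $\omega\le2$, we have $1+\kappa_n\le n+\frac32<\frac32\cdot3^n$ for $n\ge1$. Therefore

$$
\langle u_b,\phi\rangle=\sum_{n\ge0}\frac{2w_n}{1+\kappa_n}
=2\sum_{n\ge1}w_n\Bigl(\frac1{1+\kappa_n}-\frac23\,3^{-n}\Bigr)>0 .
$$

Let $W=e^{-iT/4}U(T)$, and let $\Pi$ be the orthogonal projection onto $\ker(W-I)$. We have just shown that $\Pi u_b\neq0$. By von Neumann's mean ergodic theorem, the Cesàro means of the powers of the isometry $W$ converge strongly to $\Pi$. Hence

$$
\frac1L\sum_{m=0}^{L-1}e^{-imT/4}\langle u_b,\psi(mT)\rangle\longrightarrow\|\Pi u_b\|^2>0 ,
$$

and $\langle u_b,\psi(t)\rangle$ cannot tend to zero. ∎

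**Remark on the sign of $r$.** Theorem 2 of [1] does not specify the sign of $r$, but the numerical example there has $r>0$. In the arXiv version, the passage to the Laplace-transformed equation reverses the sign of $\eta$, which accounts for the difference.

In fact, for equation (1), every member of (2) with $r>0$ ionizes completely. To see this, write $A=(1+r)I-rP$, where now $P_{nm}=\lambda^{|n-m|}$. This $P$ is strictly positive, being multiplication by a Poisson kernel. Let $w$ and $N$ be as in Step 1. Row $N-1$ gives $0=(Pw)_{N-1}=\lambda(Pw)_N$. Row $N$ then gives $\sqrt{z+N\omega}=1+r$. Hence

$$
0\le\langle w,(D_z-1-r)w\rangle=-r\langle w,Pw\rangle<0 .
$$

This contradiction replaces the only use of (g) in Section 3.

## Appendix. Well-posedness

Let $G(t)=(4\pi it)^{-1/2}$, with the principal branch. Then $G\in L^1_{\rm loc}$, $G(-t)=\overline{G(t)}$, and $(Kf)(t)=2i\int_0^tG(t-s)f(s)\,ds$.

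**The operators.** For $f,h\in L^2(0,\tau)$,

$$
\langle B_\tau h,B_\tau f\rangle=\int_0^\tau\!\!\int_0^\tau\overline{h(t)}\,G(t-s)f(s)\,ds\,dt. \tag{A1}
$$

To prove this, insert $e^{-\delta k^2}$ into the $k$-integral on the left. This gives the right side with the kernel $(4\pi(\delta+i(t-s)))^{-1/2}$, which is dominated by $|G(t-s)|$. Now let $\delta\downarrow0$, first with $h=f$ and then in general.

By Young's inequality, $B_\tau:L^2(0,\tau)\to L^2(\mathbb R)$ is bounded. Its adjoint agrees with $\Gamma$ on Schwartz functions. So $\Gamma$ extends to a bounded map $L^2(\mathbb R)\to L^2(0,\tau)$ for every $\tau$. Splitting (A1) into the regions $s<t$ and $s>t$ gives

$$
\|B_\tau f\|^2=\operatorname{Im}\int_0^\tau\bar f\,Kf\,dt. \tag{A2}
$$

**Existence and uniqueness.** In the norm $\|e^{-\nu t}f\|_{L^2(0,\tau)}$, Young's inequality gives $\|K\|\le\nu^{-1/2}$. For $\nu>\|a\|_\infty^2$, the map $q\mapsto\Gamma\psi_0+K(aq)$ is therefore a contraction. This gives a unique $q\in L^2_{\rm loc}$, depending linearly on $\psi_0$, with $\|q\|_{L^2(0,T)}\le C\|\psi_0\|$.

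**Conservation of norm.** With $f=aq$, equations (3) and (A2) give

$$
\|\psi(\tau)\|^2-\|\psi_0\|^2=4\operatorname{Im}\int_0^\tau\bar f\,(\Gamma\psi_0+Kf)\,dt=4\operatorname{Im}\int_0^\tau a|q|^2\,dt=0 .
$$

**Periodicity.** By (3) and (A1), for almost every $t>0$,

$$
(\Gamma\psi(T))(t)=(\Gamma\psi_0)(T+t)+2i\int_0^TG(T+t-s)f(s)\,ds .
$$

Since $a$ is periodic, it follows that $\bigl(\psi(T+\cdot),\,q(T+\cdot)\bigr)$ solves (3) with initial state $\psi(T)$. Hence $U(t+T)=U(t)U(T)$, and

$$
\|q\|_{L^2(mT,(m+1)T)}\le C\|\psi(mT)\|=C\|\psi_0\| .
$$

This is (4). ∎

## References

1. O. Costin, R. D. Costin, J. L. Lebowitz and A. Rokhlenko, *Evolution of a model quantum system under time periodic forcing: conditions for complete ionization*, Commun. Math. Phys. 221 (2001), 1–26; arXiv:math-ph/0011001.
2. O. Costin, J. L. Lebowitz and A. Rokhlenko, *On the complete ionization of a periodically perturbed quantum system*, CRM Proc. Lecture Notes 27 (2001), 51–61; arXiv:math-ph/0002003.
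3. O. Costin, R. D. Costin and J. L. Lebowitz, *Nonperturbative time dependent solution of a simple ionization model*, arXiv:1706.07129.
4. M. Correggi, G. Dell'Antonio, R. Figari and A. Mantile, *Ionization for three dimensional time-dependent point interactions*, Commun. Math. Phys. 257 (2005), 169–192; arXiv:math-ph/0402011.
5. O. Costin, J. L. Lebowitz, C. Stucchio and S. Tanveer, *Exact results for ionization of model atomic systems*, J. Math. Phys. 51 (2010), 015211; see also arXiv:0708.0635.
6. D. R. Yafaev, *Scattering theory for time-dependent zero-range potentials*, Ann. Inst. H. Poincaré Phys. Théor. 40 (1984), 343–359.
7. T. Hmidi, A. Mantile and F. Nier, *Time-dependent delta-interactions for 1D Schrödinger Hamiltonians*, arXiv:0903.5452.
8. T. Kato, *Wave operators and similarity for some non-selfadjoint operators*, Math. Ann. 162 (1966), 258–279.
9. M. Goldberg, *Strichartz estimates for the Schrödinger equation with time-periodic $L^{n/2}$ potentials*, arXiv:0708.1547.
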